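\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[defn]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\CC}{\mathbb C}

\title[Generic semi-positivity without the Aubin--Yau theorem]
{Generic semi-positivity on compact K\"ahler manifolds without the Aubin--Yau theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\omega)$ be a compact K\"ahler manifold. By theorems of Cao and Enoki,
the Harder--Narasimhan slopes of $T_X$ are non-negative when $-K_X$ is nef, and
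those of $\Omega^1_X$ are non-negative when $K_X$ is nef. We give a
self-contained proof which treats both cases at once and uses neither the
Aubin--Yau theorem nor resolution of singularities. Its main tools are
convolution of plurisubharmonic functions, concavity of $\log\det$, and Stokes'
formula.
\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold, a sign condition on the canonical bundle
restricts the degree of every subsheaf of the tangent bundle. This is usually
proved with the help of K\"ahler metrics with prescribed Ricci curvature. The
purpose of this note is to show that a much softer object is enough, namely the
supremum of the smooth solutions of a differential inequality.

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$. A
line bundle is \emph{nef} if for each $\epsilon>0$ it has a smooth metric with
curvature form $\geq-\epsilon\omega$. We write
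$\deg\sF=\int_Xc_1(\sF)\wedge\omega^{n-1}$.

\begin{defn}
A vector bundle $E$ on $X$, with Harder--Narasimhan filtration
$0=\sE_0\subset\dots\subset\sE_m=E$ for this degree, is \emph{generically
$\omega^{n-1}$-semi-positive} if $\deg(\sE_k/\sE_{k-1})\geq0$ for every $k$.
\end{defn}

We give a new proof of the main theorem of \cite{Cao13}.

\begin{thm}[{\cite[Thm 1.2]{Cao13}}]\label{main}
Let $\omega$ be any K\"ahler form on a compact complex manifold $X$. If $-K_X$
is nef, then $T_X$ is generically $\omega^{n-1}$-semi-positive. If $K_X$ is nef,
then so is $\Omega^1_X$.
\end{thm}

\begin{remark}
The second assertion is due to Enoki \cite[Thm 1.4]{Eno88}, and to Miyaoka
\cite{Miy87} for ample polarizations. Guenancia \cite[Thm 4.1]{Gue16} extended
both assertions to singular spaces. The arguments of Enoki, Cao and Guenancia
are the shortest we know. They start from smooth solutions of Monge--Amp\`ere
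equations \cite{Aub78,Yau78}, and so depend on the continuity method, Schauder
theory, and the estimate of Calabi or of Evans--Krylov. The singularities of the
subsheaves must then be dealt with; in \cite{Cao13} they are resolved. More
general polarizations are treated in \cite{Ou23,Ou25,CP25,MWWZ} through
algebraicity of foliations. In the K\"ahler case that method also relies on
Yau's theorem, by way of mass concentration.
\end{remark}

We deduce both assertions from one inequality. A smooth positive volume form
$\mu$ is a metric on $-K_X$, and we denote its curvature form by
$\Ric\mu\in2\pi c_1(X)$.

\begin{thm}\label{ineq}
Let $b$ be a smooth closed $(1,1)$-form such that $b\geq0$ and $b>\Ric\mu$ for
some $\mu$. Then every coherent subsheaf $\sF\subset T_X$ satisfies
\[
2\pi\deg\sF\leq\int_Xb\wedge\omega^{n-1}.
\]
\end{thm}

Here is the idea. Put $\omega_\varphi=\omega+\ddbar\varphi$, and let $u$ be the
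supremum of all smooth $\varphi$ with $\omega_\varphi>0$ and
$\omega_\varphi^n\geq e^{\epsilon\varphi}\mu$. Average such a $\varphi$ over
balls of radius about $\delta$, letting the radius depend on the value of the
average. Up to an error $O(\delta^2)$, the result satisfies the same inequality,
so it lies below $u$. This bounds the Laplacian of $u$. One integration by parts
then gives enough regularity for an integrated Bochner inequality. That
inequality involves only a section of a vector bundle, so the singularities of
$\sF$ play no role.

\begin{remark}
The simplification lies in what the proof depends on. A Monge--Amp\`ere equation
still appears, but we quote no existence or regularity theorem for it, and we
never need a smooth solution. The only elliptic regularity used concerns the flat
Laplacian: $\Delta v\in L^\infty_{\rm loc}$ implies $v\in C^1$, and
$\Delta v\in W^{1,2}_{\rm loc}$ implies $v\in W^{3,2}_{\rm loc}$. Most of
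Section~\ref{prep} takes the place of the Aubin--Yau theorem. A reader who
prefers to quote that theorem needs only Lemma~\ref{bochner} and
Section~\ref{proofs} without Case~2, about one page in all.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Applying Bochner's method to
$\det\sF\to\Lambda^rT_X$ is classical \cite[Chapters III and V]{Kob87}. Perron's
method for the complex Monge--Amp\`ere equation was developed by Bedford and
Taylor \cite{BT76}. On compact manifolds, Eyssidieux, Guedj and Zeriahi
\cite{EGZ11} used it to obtain continuous solutions independently of Yau's
theorem. Bounding the Laplacian of an envelope by turning a regularization into
a competitor is the strategy of Berman and Demailly \cite{BD12}, corrected in
\cite{DNT}. It builds on the variable radii of \cite{Kis78,Dem94}; see also
\cite{DDG14}. For the gluing of local convolutions see \cite{Ric68,BK07}, and
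\cite{GM26} for subsolutions. What we have not found in the literature is Step~1
of Proposition~\ref{envelope}, where an implicitly defined radius preserves the
determinant inequality up to $O(\delta^2)$, and the resulting proof of
Theorem~\ref{main}.
\end{remark}

\section{Preparatory lemmas}\label{prep}

Both theorems are immediate for curves, so we assume $n\geq2$.

We begin with the Bochner inequality. Through the K\"ahler metric, a real
$(1,1)$-form $\alpha$ is an endomorphism of $T_X$, and it acts on
$\Lambda^rT_X$ as a derivation. In an orthonormal frame of eigenvectors,
$\langle\alpha s,s\rangle=\sum_{|J|=r}(\sum_{j\in J}\alpha_j)|s_J|^2$. Hence
\begin{equation}\label{trace}
0\leq\langle\alpha s,s\rangle\leq|s|^2\tr\alpha\qquad\text{if }\alpha\geq0.
\end{equation}

\begin{lemma}\label{bochner}
Let $L$ be a Hermitian line bundle with curvature form $\theta$, and let
$s\not\equiv0$ be a holomorphic section of $\Lambda^rT_X\otimes L^{-1}$. For
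every K\"ahler metric $\omega$ and every $\eta>0$,
\[
\int_X\frac{|s|^2\tr\theta-\langle(\Ric\omega)s,s\rangle}{|s|^2+\eta}\,
\omega^n\leq0 .
\]
\end{lemma}

\begin{proof}
At a point where $s\neq0$, take coordinates with
$\omega_{j\bar k}=\delta_{jk}+O(|z|^2)$ and a holomorphic frame of $L$ of squared
norm $e^{-\phi}$. Then
\[
\log|s|^2=\phi+\log\sum_J|s_J|^2+
\frac{\sum_{J,K}(\det\omega_{J\bar K}-\delta_{JK})\,s_J(0)\overline{s_K(0)}}
{\sum_J|s_J(0)|^2}+O(|z|^3),
\]
where the $\omega_{J\bar K}$ are the $r\times r$ submatrices of
$(\omega_{j\bar k})$. The second term is plurisubharmonic (psh). Since $\omega$
is closed, at the origin we have
\[
\sum_l\partial_l\partial_{\bar l}\,\omega_{j\bar k}
=\partial_j\partial_{\bar k}\sum_l\omega_{l\bar l}
=\partial_j\partial_{\bar k}\log\det\omega=-\Ric_{j\bar k}.
\]
Thus $\tr\ddbar\log|s|^2\geq\tr\theta-\langle(\Ric\omega)s,s\rangle/|s|^2$. The
function $t\mapsto\log(e^t+\eta)$ is convex and increasing, so the integrand in
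the statement is at most $\tr\ddbar\log(|s|^2+\eta)$. By continuity this holds on
all of $X$, and Stokes' formula concludes the proof.
\end{proof}

We turn to averages in $\CC^n$. Write $Hv=(\partial_j\partial_{\bar k}v)$, viewed
as a Hermitian form, and $\Delta v=\tr Hv$. Fix a smooth non-increasing function
$\chi\geq0$ on $[0,\infty)$, positive exactly on $[0,1)$, with
$\int\chi(|z|^2)\,d\lambda(z)=1$. Set
\[
v_\rho(x)=\int v(x+\rho z)\,\chi(|z|^2)\,d\lambda(z),\qquad
\tilde\chi(t)=\int_t^\infty\chi\ \leq\ \chi(t).
\]
If $v$ is smooth and psh, an integration by parts gives
\begin{equation}\label{radial}
0\leq\rho\,\partial_\rho v_\rho(x)
=2\rho^2\int\Delta v(x+\rho z)\,\tilde\chi(|z|^2)\,d\lambda(z)
\leq2\rho^2\Delta v_\rho(x).
\end{equation}
In particular $v\leq v_\rho$.

\begin{lemma}\label{average}
Let $K$ be a compact subset of an open set $W\subset\CC^n$, and let $v$ range
over a uniformly bounded family of smooth strictly psh functions on $W$.

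{\em (i)} As $\rho\to0$, both $\rho|dv_\rho|$ and $\rho\,\partial_\rho v_\rho$
tend to $0$, uniformly on $K$ and in $v$.

{\em (ii)} Let $v'_\rho$ be the average taken in a second holomorphic coordinate
system on $W$. There are $N$ and $\rho_0>0$, independent of $v$, such that
$v'_\rho\leq v_{N\rho}$ on $K$ for $\rho<\rho_0$.

{\em (iii)} Let $\rho(x)$ be a small positive smooth function with
$|\partial\rho|\leq1/4$. Put $w(x)=v_{\rho(x)}(x)$, and let $p(x)$ be the value
of $\rho\,\partial_\rho v_\rho(x)$ at $\rho=\rho(x)$. Then
\[
Hw=S+p\,H\log\rho ,
\]
where $S>0$, $\ \log\det S\geq(\log\det Hv)_\rho$ and $\tr S\geq p/(8\rho^2)$.
\end{lemma}

\begin{proof}
(i) Take functions $v^j$ in the family, points $x_j\in K$ and radii
$\rho_j\to0$. A subsequence of $z\mapsto v^j(x_j+\rho_jz)$ converges weakly to a
bounded psh function on $\CC^n$, which is constant by Liouville's theorem. Both
quantities are obtained by pairing these rescaled functions with fixed test
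functions of integral zero. So they tend to $0$ along the subsequence.

(ii) Fix $x\in K$ and a small $R$. Put $V=v_{R/4}$ and $\nu=v_R(x)-V(x)$.
Integrating \eqref{radial} over the radii in $[3R/4,R]$ gives
\[
R^{2-2n}\int_{B(x,R/2)}\Delta v\,d\lambda\leq C\nu .
\]
Hence $0\leq HV\leq C\nu R^{-2}\Id$ on $B(x,R/4)$. As $\ddbar V$ is intrinsic, a
bound of the same form holds in the second coordinates. Take $R=N\rho$ with $N$
large. The ball defining $V'_\rho(x)$ then lies in $B(x,R/4)$, and
\eqref{radial} in the second coordinates gives
\[
v'_\rho(x)\leq V'_\rho(x)\leq V(x)+C\nu N^{-2}\leq v_R(x).
\]

(iii) Fix $x_0$, and let $\zeta$ be the holomorphic affine function such that
$\zeta(x_0)$ is real and $\log\rho-\operatorname{Re}\zeta=O(|x-x_0|^2)$. The
kernel is rotation invariant, so
\[
w(x)=\int v(x+e^{\zeta(x)}z)\,\chi(|z|^2)\,d\lambda(z)
+p(x_0)(\log\rho-\operatorname{Re}\zeta)+O(|x-x_0|^3).
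\]
The map $x\mapsto x+e^{\zeta(x)}z$ is holomorphic. Its differential at $x_0$ is
$B_z\xi=\xi+\ell(\xi)z$, where $\ell=2\partial\rho(x_0)$. This proves the
formula, with
\[
S=\int B_z^*\,Hv(x_0+\rho z)\,B_z\ \chi(|z|^2)\,d\lambda(z).
\]
Since $|\ell|\leq1/2$, the function $\log|\det B_z|^2=\log|1+\ell(z)|^2$ is
pluriharmonic on the unit ball and has mean zero. Concavity of $\log\det$ now
gives the first inequality. Finally $|B_z\xi|\geq|\xi|/2$, so
$\tr S\geq\frac14\Delta v_\rho$, and \eqref{radial} gives the second.
\end{proof}

Fix $\epsilon>0$ and a smooth positive volume form $\mu$. A \emph{subsolution}
is a smooth function $\varphi$ on an open subset of $X$ with $\omega_\varphi>0$
and $\omega_\varphi^n\geq e^{\epsilon\varphi}\mu$. In a chart where
$\omega=\ddbar g$, this means that $v=g+\varphi$ satisfies
\begin{equation}\label{sub}
Hv>0,\qquad\log\det Hv\geq\epsilon v+G,
\end{equation}
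for a smooth function $G$ which does not depend on $\varphi$.

\begin{lemma}\label{glue}
Let $(U_k)$ be a finite open cover of $X$, and let $\psi_k$ be a subsolution on
$U_k$, continuous on $\overline U_k$. Suppose that each $x\in\partial U_k$ lies
in some $U_l$ with $\psi_k(x)<\psi_l(x)$. Then $\max\{\psi_k(x):x\in U_k\}$ is a
uniform limit of subsolutions on $X$.
\end{lemma}

\begin{proof}
Let $M_t$ be the regularized maximum \cite[I.5.18]{Dem}, obtained by convolving
$\max$ in each variable with an even kernel supported in $[-t,t]$. It is smooth,
convex and non-decreasing, it commutes with adding a constant, and
$\max\leq M_t\leq\max+t$. Arguments smaller than $\max-2t$ can be omitted from
it. By compactness of the $\partial U_k$, the function
$\psi(x)=M_t(\psi_k(x):x\in U_k)$ is therefore smooth for small $t$. Moreover
$\omega_\psi\geq\sum c_k\omega_{\psi_k}$, where the $c_k=\partial_kM_t\geq0$ have
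sum $1$, and $c_k=0$ unless $\psi_k\geq\psi-3t$. By concavity of $\log\det$, the
function $\psi-3t$ is a subsolution.
\end{proof}

The next statement is our substitute for the Aubin--Yau theorem.

\begin{prop}\label{envelope}
The supremum $u$ of all subsolutions on $X$ belongs to $C^1\cap W^{3,2}$. For
some $C>0$, it satisfies almost everywhere
\[
C^{-1}\omega\leq\omega_u\leq C\omega\qquad\text{and}\qquad
\omega_u^n=e^{\epsilon u}\mu .
\]
\end{prop}

\begin{proof}
Let $C_0=\epsilon^{-1}\max|\log(\omega^n/\mu)|$. The constant $-C_0$ is a
subsolution. Every subsolution $\varphi$ on $X$ is at most $C_0$, because
$\omega_\varphi\leq\omega$ at its maximum. By Lindel\"of's property, $u$ is the
increasing limit of a sequence of finite maxima of subsolutions. So
Lemma~\ref{glue} gives uniformly bounded subsolutions $\varphi_j$ which tend to
$u$ pointwise, and by Dini's theorem uniformly once $u$ is known to be
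continuous.

Choose finitely many charts $U'_k\Subset U_k\Subset W_k$ such that the $U'_k$
cover $X$ and $\omega=\ddbar g_k$ on $W_k$, with $g_k$ bounded.

\medskip
{\em Step 1: For small $\rho$, the function $v=g_k+u$ satisfies}
\begin{equation}\label{key}
v\leq v_\rho\leq v+C_1\rho^2\qquad\text{on }U_k .
\end{equation}

Let $\varphi$ be one of the $\varphi_j$ and let $\delta>0$ be small. Constants in
this step depend neither on $j$ nor on $\delta$, and the smallness required of
$\delta$ does not depend on $j$. Averaging in the chart $W_k$, set
\[
\Phi_k(x,\rho)=(g_k+\varphi)_\rho(x)-g_k(x).
\]
These functions are uniformly bounded and strictly increasing in $\rho$. Since
$g_k-g_l$ is pluriharmonic, Lemma~\ref{average}(ii) gives an $N$ with
$\Phi_k(x,\rho)<\Phi_l(x,N\rho)$ on $\overline U_k\cap\overline U_l$ for small
$\rho$.

Take smooth functions $\sigma_k$ equal to $\log N$ on $U'_k$ and to $0$ on
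$\partial U_k$. Take $A>0$ with $H(\sigma_k+Ag_k)\geq\Id$ on $\overline U_k$ for
all $k$. We define $\psi_k$ and $\rho_k$ on $\overline U_k$ by
\begin{equation}\label{implicit}
\psi_k=\Phi_k(x,\rho_k),\qquad\rho_k=\delta\,e^{\sigma_k-A\psi_k}.
\end{equation}
This amounts to $\log\rho_k+A\Phi_k(x,\rho_k)=\log\delta+\sigma_k$, whose left
side has positive derivative in $\rho_k$. So there is a unique solution, it is
smooth, and $C^{-1}\delta\leq\rho_k\leq C\delta$.

At a point $x\in\partial U_k\cap U'_l$ we have $\psi_k<\psi_l$. Indeed,
$\psi_k\geq\psi_l$ would give $\rho_l\geq N\rho_k$, and then
$\psi_l\geq\Phi_l(x,N\rho_k)>\psi_k$.

We claim that $\psi_k-C\delta^2$ is a subsolution. Drop the index $k$, and put
$w=g+\psi=(g+\varphi)_\rho$ and $p=\rho\,\partial_\rho(g+\varphi)_\rho\geq0$.
Then
\begin{equation}\label{logrho}
\log\rho=\log\delta+(\sigma+Ag)-Aw .
\end{equation}
Differentiating once gives
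\[
(1+Ap)\,d\rho=\rho\,d(\sigma+Ag)-A\rho\,d(g+\varphi)_\rho ,
\]
the last differential being taken at fixed radius. By Lemma~\ref{average}(i), we
have $|\partial\rho|\leq1/4$ and $p\leq1$ for small $\delta$. Now
Lemma~\ref{average}(iii), together with \eqref{logrho} and \eqref{sub}, gives
\[
(1+Ap)\,Hw\geq S+p\Id,\qquad\det S\geq D:=e^{\epsilon w+G_\rho}.
\]
In particular $Hw>0$. Note that $C^{-1}\leq D\leq C$, so that
$(1+Ap)^nD\leq D+C_2\,p$. If $\lambda_1\leq\dots\leq\lambda_n$ are the
eigenvalues of $S$, we obtain
\[
(1+Ap)^n(\det Hw-D)\geq p\,(\lambda_2\cdots\lambda_n-C_2).
\]
Suppose that the right side is negative. Then $\lambda_2\cdots\lambda_n<C_2$ and
$\lambda_1\geq D/C_2$, so all the eigenvalues are bounded, and
$p\leq8\rho^2\tr S\leq C\delta^2$. In every case, therefore,
$\det Hw\geq D-C\delta^2$. Since $G_\rho=G+O(\delta^2)$, this yields
$\log\det Hw\geq\epsilon w+G-C\delta^2$, which proves the claim.

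By Lemma~\ref{glue} and the definition of $u$, we conclude that
\[
\Phi_k(x,C^{-1}\delta)\leq\psi_k(x)\leq u(x)+C\delta^2\qquad\text{on }U_k.
\]
Letting $j\to\infty$ gives the upper bound in \eqref{key}. The lower bound is the
limit of $g_k+\varphi_j\leq(g_k+\varphi_j)_\rho$.

By \eqref{key}, $v$ is continuous and $q_\rho=(v_\rho-v)/\rho^2$ takes values in
$[0,C_1]$. As distributions, $q_\rho\to c\,\Delta v$ with $c>0$. Hence $\Delta v$
is bounded and $v\in C^1$. Since $Hv\geq0$, the whole matrix $Hv$ is bounded.

\medskip
{\em Step 2: The equation holds almost everywhere.}

Average \eqref{sub} for $\varphi_j$, use concavity, and let $j\to\infty$. We get
\begin{equation}\label{averaged}
\log\det Hv_\rho\geq\epsilon v_\rho+G_\rho .
\end{equation}
Let $x_0\in U_k$ be a Lebesgue point of $Hv$. For fixed $R$, the difference
$Hv_\rho-Hv(x_0)$ tends to $0$ uniformly on $B=B(x_0,R\rho)$ as $\rho\to0$. So
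$\log\det Hv\geq\epsilon v+G$ at $x_0$. Suppose that the inequality is strict.
Choose $\kappa>0$ such that $Hv(x_0)-\kappa\Id$ is positive and still satisfies
the strict inequality, and then $R$ with $\kappa R^2>C_1+1$. For small $\rho$,
the function
\[
\tilde v=v_\rho+\rho^2-\kappa|x-x_0|^2
\]
satisfies \eqref{sub} on $B$. On $\partial B$ we have $\tilde v<v$ by
\eqref{key}, hence $\tilde v-g_k<\varphi_j$ for large $j$. Lemma~\ref{glue},
applied to the cover $\{X,B\}$, shows that $\tilde v\leq v$ on $B$. This is false
at $x_0$. Thus $\log\det Hv=\epsilon v+G$ almost everywhere. As $Hv$ is bounded,
it is also bounded below by a positive constant.

\medskip
{\em Step 3: $u\in W^{3,2}$.}

By concavity, \eqref{averaged} and Step 2,
\[
\tr\big((Hv)^{-1}(Hv_\rho-Hv)\big)\geq\log\det Hv_\rho-\log\det Hv
\geq G_\rho-G\geq-C\rho^2 .
\]
So $q=q_\rho$ satisfies $\ddbar q\wedge\omega_u^{n-1}\geq-C\omega^n$. For a
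cut-off function $\xi$ on $U_k$, Stokes' formula reads
\[
\int\xi^2\,i\partial q\wedge\overline\partial q\wedge\omega_u^{n-1}
=-\int\xi^2q\,\ddbar q\wedge\omega_u^{n-1}
-2\int\xi q\,i\partial\xi\wedge\overline\partial q\wedge\omega_u^{n-1}.
\]
It is justified by mollifying $q$ and $v$, which are $C^1$ with bounded complex
Hessians. Since $0\leq q\leq C_1$, we get
$\|\xi\,dq\|_{L^2}^2\leq C+C\|\xi\,dq\|_{L^2}$, with $C$ independent of $\rho$.
Hence the $q_\rho$ are bounded in $W^{1,2}_{\rm loc}$. Their limit $c\,\Delta v$
lies in $W^{1,2}_{\rm loc}$, and so $v\in W^{3,2}_{\rm loc}$.
\end{proof}

\section{Main theorem}\label{proofs}

\begin{proof}[Proof of Theorem \ref{ineq}]
We may assume that $\sF$ has rank $r\geq1$. The sheaf
$L=\det\sF=(\Lambda^r\sF)^{**}$ is a line bundle \cite[Chapter V]{Kob87}, and the
inclusion of $\sF$ induces a holomorphic section $s\not\equiv0$ of
$\Lambda^rT_X\otimes L^{-1}$. Let $\theta\in2\pi c_1(\sF)$ be the curvature form
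of a smooth metric on $L$. We must show that
\begin{equation}\label{goal}
\int_X(\theta-b)\wedge\omega^{n-1}\leq0 .
\end{equation}
Choose $\epsilon>0$ with $\Ric\mu+\epsilon\omega\leq b$, and let $u$ be given by
Proposition~\ref{envelope}. The argument is clearest when $u$ is smooth, so we
treat that case first. The Aubin--Yau theorem provides a smooth solution of
$\omega_u^n=e^{\epsilon u}\mu$ with $\omega_u>0$, and would make the second case
unnecessary.

\medskip
{\em Case 1: $u$ is smooth.}

We have $\Ric\omega_u=\Ric\mu+\epsilon\omega-\epsilon\omega_u\leq b$. Since
$b\geq0$, Lemma~\ref{bochner} and \eqref{trace}, applied to the metric
$\omega_u$, give
\begin{equation}\label{weighted}
\int_X\frac{|s|_{\omega_u}^2}{|s|_{\omega_u}^2+\eta}\,
(\theta-b)\wedge\omega_u^{n-1}\leq0 .
\end{equation}
The zero set of $s$ has measure zero. Letting $\eta\to0$, we get
$\int_X(\theta-b)\wedge\omega_u^{n-1}\leq0$, which is \eqref{goal} by Stokes'
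formula.

\medskip
{\em Case 2: $u$ is only as regular as in Proposition~\ref{envelope}.}

Let $(\xi_k)$ be a partition of unity subordinate to finitely many charts. Put
$u_j=\sum_k\xi_ku_{k,j}$, where $u_{k,j}$ is the average of $u$ with radius $1/j$
in the $k$-th chart. Then $u_j\to u$ in $C^1$ and in $W^{3,2}$. Since $u\in C^1$
and $\sum\xi_k=1$,
\[
\ddbar u_j-\sum_k\xi_k\,\ddbar u_{k,j}\longrightarrow0\qquad\text{uniformly.}
\]
For large $j$, the forms $\omega_j=\omega_{u_j}$ are thus K\"ahler metrics,
uniformly equivalent to $\omega$. They converge to $\omega_u$ in $W^{1,2}$ and
almost everywhere.

Write $\omega_j^n=e^{\epsilon u_j+f_j}\mu$. Then $f_j\to0$ boundedly almost
everywhere. By the chain rule $df_j$ converges in $L^2$, and its limit must be
$0$. We now have $\Ric\omega_j\leq b-\ddbar f_j$, so Lemma~\ref{bochner} and
\eqref{trace} give
\[
n\int_X\frac{|s|_{\omega_j}^2}{|s|_{\omega_j}^2+\eta}\,
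(\theta-b)\wedge\omega_j^{n-1}
\leq-\int_X\frac{\langle(\ddbar f_j)s,s\rangle_{\omega_j}}
{|s|_{\omega_j}^2+\eta}\,\omega_j^n .
\]
Fix $\eta$. The right side has the form $\int_X\ddbar f_j\wedge\Psi_j$, where the
coefficients of $\Psi_j$ are fixed smooth functions of $x$ and of the matrix
$\omega_j(x)$. So $\Psi_j$ is bounded in $W^{1,2}$, and by Stokes' formula the
right side is at most $C\|df_j\|_{L^2}$. Letting $j\to\infty$ proves
\eqref{weighted}. We conclude as in Case~1, because
\[
\int_X(\theta-b)\wedge\omega_u^{n-1}
=\lim_j\int_X(\theta-b)\wedge\omega_j^{n-1}
=\int_X(\theta-b)\wedge\omega^{n-1}.\qedhere
\]
\end{proof}

The two assertions of Theorem~\ref{main} correspond to two choices of $b$.

\begin{proof}[Proof of Theorem \ref{main}]
The last Harder--Narasimhan quotient has the smallest slope. It is therefore
enough to show that $\deg\sQ\geq0$ for every torsion-free quotient $\sQ$ of the
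bundle in question. Let $\epsilon>0$.

Suppose that $-K_X$ is nef and $\sQ=T_X/\sF$. Choose $\mu$ with
$\Ric\mu\geq-\epsilon\omega$, and take $b=\Ric\mu+\epsilon\omega$.
Theorem~\ref{ineq} gives $2\pi\deg\sF\leq2\pi\deg T_X+\epsilon\int_X\omega^n$,
that is,
\[
2\pi\deg\sQ\geq-\epsilon\int_X\omega^n .
\]

Suppose that $K_X$ is nef and $\sQ$ is a quotient of $\Omega_X^1$. Choose $\mu$
with $\Ric\mu\leq\frac{\epsilon}{2}\omega$, and take $b=\epsilon\omega$.
Theorem~\ref{ineq}, applied to $\sQ^*\subset T_X$, gives the same inequality.

In both cases we let $\epsilon\to0$.
\end{proof}

\begin{thebibliography}{MWWZ}

\bibitem[Aub78]{Aub78} T. Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les
vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. 102 (1978).

\bibitem[BT76]{BT76} E. Bedford, B. A. Taylor, \emph{The Dirichlet problem for a
complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976).

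\bibitem[BD12]{BD12} R. Berman, J.-P. Demailly, \emph{Regularity of
plurisubharmonic upper envelopes in big cohomology classes}, Progr. Math. 296
(2012).

\bibitem[BK07]{BK07} Z. B{\l}ocki, S. Ko{\l}odziej, \emph{On regularization of
plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[Cao13]{Cao13} J. Cao, \emph{A remark on compact K\"ahler manifolds with
nef anticanonical bundles and its applications}, arXiv:1305.4397.

\bibitem[CP25]{CP25} J. Cao, M. P\u{a}un, \emph{Remarks on relative canonical
bundles and algebraicity criteria for foliations in K\"ahler context},
arXiv:2502.02183.

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex analytic and differential
geometry}, online book.

\bibitem[Dem94]{Dem94} J.-P. Demailly, \emph{Regularization of closed positive
currents of type $(1,1)$ by the flow of a Chern connection}, Aspects Math. E26
(1994).

\bibitem[DDG14]{DDG14} J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham,
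S. Ko{\l}odziej, A. Zeriahi, \emph{H\"older continuous solutions to
Monge--Amp\`ere equations}, J. Eur. Math. Soc. 16 (2014).

\bibitem[DNT]{DNT} E. Di Nezza, S. Trapani, \emph{The regularity of envelopes},
arXiv:2110.14314.

\bibitem[Eno88]{Eno88} I. Enoki, \emph{Stability and negativity for tangent sheaves
of minimal K\"ahler spaces}, Lecture Notes in Math. 1339 (1988).

\bibitem[EGZ11]{EGZ11} P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Viscosity
solutions to degenerate complex Monge--Amp\`ere equations}, Comm. Pure Appl.
Math. 64 (2011).

\bibitem[Gue16]{Gue16} H. Guenancia, \emph{Semistability of the tangent sheaf of
singular varieties}, Algebr. Geom. 3 (2016), arXiv:1502.03711.

\bibitem[GM26]{GM26} R. Guyett, R. Mc Gowan, \emph{Regularity of solutions to
complex Monge--Amp\`ere equations in big classes}, arXiv:2611.23094.

\bibitem[Kis78]{Kis78} C. O. Kiselman, \emph{The partial Legendre transformation
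for plurisubharmonic functions}, Invent. Math. 49 (1978).

\bibitem[Kob87]{Kob87} S. Kobayashi, \emph{Differential geometry of complex vector
bundles}, Princeton Univ. Press, 1987.

\bibitem[MWWZ]{MWWZ} S. Matsumura, J. Wang, X. Wu, Q. Zhang,
\emph{Beauville--Bogomolov--Yau decomposition for K\"ahler generalized pairs},
arXiv:2506.23218.

\bibitem[Miy87]{Miy87} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of
a minimal variety}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[Ou23]{Ou23} W. Ou, \emph{On generic nefness of tangent sheaves},
Math. Z. 304 (2023), arXiv:1703.03175.

\bibitem[Ou25]{Ou25} W. Ou, \emph{A characterization of uniruled compact K\"ahler
manifolds}, preprint, 2025.

\bibitem[Ric68]{Ric68} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen},
Math. Ann. 175 (1968).

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31
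(1978).

\end{thebibliography}

\end{document}
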